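\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Heavy Sequences in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector $\A\in\T^d$ is heavy for a set $A$ if every initial segment of the sequence $(k\A)_{k\geq1}$ visits $A$ with frequency at least $|A|$. Boshernitzan and Ralston showed that the numbers which are heavy for a rational interval $[0,c)$ form a set of positive Hausdorff dimension.

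We treat all dimensions $d\geq2$. For every box $[0,c_1)\times\dots\times[0,c_d)$ with $0<c_i<1$, the heavy vectors form a set of dimension at least $d-\frac12$. This remains true if the excess of visits is required to tend to infinity like a power. For an irrational rotation of the circle the excess cannot tend to infinity at all.

We then prove that the vectors whose sums are bounded below for every strictly decreasing Lipschitz function with the Fourier decay of a box form a set of dimension exactly $d-\frac12$. We also answer a question of Boshernitzan and Ralston by showing that every closed interval of the circle has a heavy number.
\end{abstract}

\maketitle

\section{Notation and Results}

We identify $\T=\R/\Z$ with $[0,1)$. For real $x$, the symbols $[x]$, $\fp{x}$ and $\|x\|$ denote the integer part, the fractional part and the distance to $\Z$. The Lebesgue measure of $A$ is $|A|$, and its Hausdorff dimension is $\dim A$. Our reference for dimensions is \cite{falconer}. A vector $\A\in\T^d$ is \emph{totally irrational} if $1,\A_1,\dots,\A_d$ are linearly independent over the rationals.

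For a function $f$ on $\T^d$ put
\[
S_n(\A,f)=\sum_{k=1}^n f(k\A)-n\int_{\T^d}f .
\]
When $f$ is the indicator of a set $A$ we write $S_n(\A,A)$. The vectors which are \emph{heavy} for $A$ make up the set
\[
\HH[A]=\{\A\in\T^d\mid S_n(\A,A)\geq0\ \text{ for all } n\geq1\}.
\]
For $c\in(0,1)^d$ let $B(c)=[0,c_1)\times\dots\times[0,c_d)$.

For $d=1$, Boshernitzan and Ralston \cite{BR} described $\HH[B(1/m)]$ by continued fractions and proved that $\dim\HH[B(c)]>0$ for rational $c$. Our first theorem deals with all higher dimensions and all side lengths.

\begin{theorem}\label{thm:box}
Let $d\geq2$, $c\in(0,1)^d$ and $s<d-\frac12$. There are $\tau>0$ and a set $E$ of totally irrational vectors, with $\dim E\geq s$, such that every $\A\in E$ satisfies
\[
S_n(\A,B(c))>0\ \text{ for all } n\geq1,\qquad
S_n(\A,B(c))\geq n^{\tau}\ \text{ for all large } n .
\]
\end{theorem}

\begin{corollary}
$\dim\HH[B(c)]\geq d-\frac12$ for all $d\geq2$ and all $c\in(0,1)^d$.
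\end{corollary}

\begin{remark}
The growth in Theorem \ref{thm:box} has no counterpart for $d=1$. If $q$ is the denominator of a convergent of an irrational $\A$, then $|S_q(\A,I)|\leq2$ for every interval $I$.
\end{remark}

The indicator of $B(c)$ is non-increasing in each variable. When one vector has to serve a whole class of monotone targets, the dimension can be found exactly. For $m\in\Z^d$ put $\Pi(m)=\prod_i\max(1,|m_i|)$. The Fourier coefficients of a box satisfy
\begin{equation}\label{eq:decay}
\widehat f(m)=O\big(1/\Pi(m)\big).
\end{equation}

\begin{definition}
Let $\FF$ be the class of Lipschitz functions on the cube $[0,1)^d$ which are strictly decreasing in each variable and satisfy \eqref{eq:decay}. A \emph{staircase} is a finite union of boxes $\prod_i[0,t_i)$, with rational $t_i\in(0,1]$, whose indicator depends on all $d$ variables.
\end{definition}

\noindent{\bf Examples.}
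\begin{enumerate}
\item By integration by parts, $\FF$ contains every smooth function on $[0,1]^d$ which is strictly decreasing in each variable.
\item Rational boxes $B(c)$ are staircases. So are the sets
\begin{equation}\label{eq:Ar}
A_r=\{x\mid x_i<\tfrac12\text{ for at least $r$ indices } i\},\qquad 1\leq r\leq d .
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:exact}
Let $d\geq2$. For each of the following conditions, the set of $\A\in\T^d$ satisfying it has Hausdorff and packing dimension exactly $d-\frac12$.
\begin{itemize}
\item[\bf (C1)] $\inf_n S_n(\A,f)>-\infty$ for every $f\in\FF$.
\item[\bf (C2)] $S_n(\A,A)/\log n\to+\infty$ for every staircase $A$.
\item[\bf (C3)] There is $\tau>0$ such that, whenever $f$ belongs to $\FF$ or is the indicator of a staircase, $S_n(\A,f)\geq n^\tau$ for all large $n$.
\end{itemize}
\end{theorem}

The same number is an upper bound for a single box in a typical position.

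\begin{theorem}\label{thm:translate}
Let $d\geq2$ and $c\in(0,1)^d$. For almost every $x\in\T^d$, the set of $\A$ with $S_n(\A,B(c)+x)\to+\infty$ has packing dimension at most $d-\frac12$.
\end{theorem}

At the end of \cite{BR} it is asked whether $\HH[J]$ can be empty for a closed interval $J$. It cannot.

\begin{theorem}\label{thm:interval}
For every closed interval $J\subset(0,1)$, the set $\HH[J]$ contains a rational number.
\end{theorem}

The proofs occupy Sections 2--4. Earlier work and the remaining questions are discussed in Section 5.

\section{Proof of Theorem \ref{thm:box}.}

If $\A_1$ lies slightly to the right of a fraction, then the slab $\{x_1<c_1\}$ collects an excess of visits during a long window of time. We give $\A_1$ and $\A_2$ alternate windows which overlap. Each of the two coordinates then ranges over a set of dimension close to $\frac34$, and the other coordinates are free. The main work is to show that the interaction between the coordinates is smaller than the excess.

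We begin on the circle. Write $D_n(\B,t)=S_n(\B,[0,t))$, with $D_0=0$. For irrational $\B=[0;a_1,a_2,\dots]$ let $p_k/q_k$, $k\geq0$, be the convergents, and put $\theta_k=q_k\B-p_k$. Recall that $\theta_k$ has sign $(-1)^k$ and that $1/(2q_{k+1})<|\theta_k|<1/q_{k+1}$. The first lemma is of a classical kind (cf.\ \cite{DS,YZ}).

\begin{lemma}\label{lem:cf}
Let $t\in(0,1)$ and $n\geq0$. Put $w_k=2$ for even $k$ and $w_k=a_{k+1}$ for odd $k$. Then:
\begin{itemize}
\item[\rm(A)] $|D_n(\B,t)|\leq\sum_{q_k\leq n}a_{k+1}$;
\item[\rm(B)] $D_n(\B,t)\geq-\sum_{q_k\leq n}w_k$;
\item[\rm(C)] if $k$ is even, $n\theta_k<\fp{q_kt}$ and $n=bq_k+r$ with $0\leq r<q_k$, then
\[
D_n(\B,t)=b\,(1-\fp{q_kt})+D_r(\B,t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $k$ with $n|\theta_k|<1$ and drop the index. Put $u=\fp{qt}$, write $n=bq+r$ with $0\leq r<q$, and cut $(r,n]$ into $b$ blocks of $q$ integers. Since $l\B=(lp+l\theta)/q$, each block puts exactly one point into each interval $[i/q,(i+1)/q)$. Hence it contributes $-u$ or $1-u$ to $D_n-D_r$. It contributes $1-u$ if $0<l\theta<u$ throughout the block. This proves (C).

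Now let $n\geq1$, and let $k$ be the largest index with $q_k\leq n$. Then $|D_n-D_r|\leq b\leq a_{k+1}$. If $k$ is even and $i+1\leq ub$, then $l\theta\leq ubq\theta<u$ on the $i$-th block. So at least $ub-2$ blocks contribute $1-u$, and $D_n-D_r\geq-2$. Induction gives (A) and (B).
\end{proof}

Fix $c$, and put $B=B(c)$ and $B'=[0,c_2)\times\dots\times[0,c_d)$. We write $\A=(\A_1,\A')$.

\begin{lemma}\label{lem:start}
There are $\delta_2,\dots,\delta_d\in(0,\frac1{100})$ such that, for all $\A'\in\prod_{i\geq2}[\delta_i,2\delta_i]$ and all $n\geq1$,
\[
\card\{1\leq k\leq n\mid k\A'\in B'\}>c_1|B'|\,n .
\]
\end{lemma}

\begin{proof}
Say that $G\subset\Z$ has type $(v,C)$, where $0<v\leq1$, if for every $n$ it has at least $vn$ elements in $[1,n]$ and at least $vn-C$ among any $n$ consecutive integers. Let $G$ be such a set. Let $t,\eps\in(0,1)$ and $\B\in[\delta,2\delta]$, and put $G'=\{k\in G\mid\fp{k\B}<t\}$.

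The integers $k\in[1,n]$ with $\fp{k\B}<t$ form at most $n\B+1$ runs, of total length at least $tn-(n\B+1)$. Hence
\[
\card(G'\cap[1,n])\geq vtn-(C+1)(n\B+1).
\]
If $n\B\geq t$ and $\delta$ is small in terms of $v,C,t,\eps$, this is at least $(1-\eps)vtn$. If $n\B<t$, then $G'$ and $G$ agree on $[1,n]$. In the same way, any $n$ consecutive integers contain at least $vtn-1/\B-(C+1)(n\B+2)$ elements of $G'$. So $G'$ has type $((1-\eps)vt,C')$, where $C'$ depends only on $C$ and $\delta$.

Start from $G=\Z$ and apply this with $t=c_2,\dots,c_d$, taking $(1-\eps)^{d-1}>c_1$.
\end{proof}

Fix a small $\kappa>0$, put $\eta=\kappa^2$, and let $N$ be a large power of $2$. The symbol $\eps$ stands for an arbitrarily small positive number. Implied constants may depend on $d,c,\kappa,\eps$ and on the function being summed. Unless we say otherwise, they do not depend on $N$ or $\A$. The constants in terms such as $O(\kappa)$ and $O(\kappa u)$ are absolute.

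The windows $[Q_j,R_j]$, $j\geq-1$, are given by
\begin{gather*}
Q_{-1}=Q_0=1,\qquad Q_1=N^{1-\eta},\qquad Q_j=R_{j-1}^{1-8\eta}\quad(j\geq2),\\
R_{-1}=1/\delta_2,\quad R_0=N,\quad R_1=N^{1+9\eta},\quad R_2=N^{5/4},\quad R_j=R_{j-1}^{1+\kappa}\quad(j\geq3).
\end{gather*}
Window $j$ belongs to the coordinate $i(j)$, where $i(j)=1$ for even $j$ and $i(j)=2$ for odd $j$. For $j\geq0$ we have
\begin{equation}\label{eq:gaps}
R_j/Q_j\geq R_j^{\eta},\qquad Q_{j+2}/R_j\geq R_j^{\eta/2},\qquad \log R_j\geq(1+\kappa)^{j-2}\log N .
\end{equation}
For all $j\geq-1$ we have
\begin{equation}\label{eq:slow}
Q_{j+2}\leq\max(N,R_j)^2,\qquad R_j\leq\max(N,Q_j)^2 .
\end{equation}

\begin{lemma}\label{lem:cantor}
There are probability measures $\nu_1$ on $[1/N,2/N]$ and $\nu_2$ on $[\delta_2,2\delta_2]$ with the following properties. Every $\B$ in the support of $\nu_i$ is irrational. For each $j$ with $i(j)=i$ it has a convergent $p^{(j)}/q^{(j)}$ of even index, equal to $0/1$ if $j\leq0$, such that
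\begin{itemize}
\item[\rm(a)] $Q_j\leq q^{(j)}\leq2Q_j$ and $1/R_j\leq q^{(j)}\B-p^{(j)}\leq2/R_j$;
\item[\rm(b)] $a_{k+1}\leq20\log Q_{j+2}$ whenever $q^{(j)}<q_k<q^{(j+2)}$.
\end{itemize}
For $U\geq1$, the quantity $\rho_i(U)=U\sup_x\nu_i([x,x+1/U])$ satisfies
\begin{itemize}
\item[\rm(c)] $\displaystyle\rho_i(U)\ll(NU)^\eps\prod_{i(j)=i}\min\big(R_j/Q_j,\ \max(1,U/Q_j^2)\big)$.
\end{itemize}
Moreover, either one of the following can be arranged:
\begin{itemize}
\item[\rm(d)] $\|q^{(j)}c_{i(j)}\|\geq2^{-j}\|c_{i(j)}\|$ for all $j\geq0$;
\item[\rm(d$'$)] $\gcd(q^{(j)},j!)=1$ for all $j\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We build two trees of reduced fractions, one on the even levels and one on the odd levels. Both have the root $0/1$. To a fraction $p/q$ of level $j$ we attach the interval $\{\B\mid1/R_j\leq q\B-p\leq2/R_j\}$.

Let $p/q$ have level $j$. Abbreviate $Q_j,R_j,Q_{j+2},R_{j+2}$ to $Q,R,Q',R'$. Write $p/q=[0;a_1,\dots,a_k]$ with $k$ even, and let $p^*/q^*$ be the preceding convergent ($1/0$ if $k=0$). Thus $p^*q-pq^*=1$. We look for children of the form
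\[
\frac{p'}{q'}=\frac{vp+bp^*}{vq+bq^*}=[0;a_1,\dots,a_k,v/b],
\]
where $b$ is a prime in $[1.5\,Q'/R,\ 1.8\,Q'/R]$ and $v$ is an integer such that $q'=vq+bq^*\in[Q',1.5\,Q']$. Then $q\,p'/q'-p=b/q'\in[1/R,1.8/R]$, so the interval of $p'/q'$ lies in that of $p/q$.

There are $\gg Q'/(R\log Q')$ choices of $b$, all larger than $j+2$. For each of them $v$ ranges over at least $Q'/(4Q)-1$ consecutive integers, all larger than $b$. This number is at least $10\,b\,(j+2)!$, by \eqref{eq:gaps} if $j\geq0$, and because $R_{-1}>100$ if $j=-1$.

Put $Y=20\log Q'$. We require
\begin{equation}\label{eq:bad}
h\,\|hv/b\|\geq1/Y\qquad(1\leq h<b).
\end{equation}
This excludes at most $1+\sum_{h<b}2b/(hY)\leq b/8$ residues $v$ mod $b$. It implies that $p'/q'$ is reduced, and that all partial quotients of $v/b$ after the integer part are at most $Y$.

For (d) we also require $\|q'c_i\|\geq\frac12\|qc_i\|$. This holds for at least one of any two consecutive values of $v$. For (d$'$) we instead put $v$ in a residue class mod $(j+2)!$ which makes $q'$ coprime to $(j+2)!$. Such a class exists, since a prime $\leq j+2$ which divides $q$ does not divide $bq^*$. Its members run cyclically through the residues mod $b$. In either case the number of children is
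\[
\gg\frac{Q'^2}{QR\,(j+2)!\,\log Q'}.
\]

The fractions of level $j$ are $1/(4Q_j^2)$ apart, and each interval lies within a smaller distance to the right of its fraction. So these intervals are disjoint. Define $\nu_i$ by dividing the mass of each interval equally among its children.

Let $\B$ lie in the support. By Legendre's criterion all the fractions along its branch are convergents of $\B$, so $\B$ is irrational. They have even index because they are smaller than $\B$. In particular the expansion of $\B$ begins with $a_1,\dots,a_k$, followed by an expansion of $v/b$. This gives (a), (b), and (d) or (d$'$).

Let $\mu_j$ be the largest mass of an interval of level $j$. Then $\mu_{j+2}Q_{j+2}^2\leq\omega_{j+2}\,\mu_jQ_j^2\cdot R_j/Q_j$, where $1\leq\omega_l\ll l!\log Q_l$. Given $U$, let $j$ be the first level of the tree with $Q_jR_j\geq U$. An arc of length $1/U$ meets $O(1+Q_j^2/U)$ intervals of level $j$. Hence
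\[
\rho_i(U)\ll\max(1,U/Q_j^2)\prod_{l<j,\ i(l)=i}\omega_{l+2}\,R_l/Q_l .
\]
Here $U/Q_j^2\leq R_j/Q_j$, and $U/Q_l^2\geq R_l/Q_l$ for the earlier levels $l$. By \eqref{eq:gaps} and \eqref{eq:slow} we have $j\ll\log\log(NU)$ and $\log Q_j\ll\log(NU)$. So the product of the $\omega_{l+2}$ is $\ll(NU)^\eps$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\B$ be in the support of $\nu_i$, and let $t\in(0,1)$, $n\geq1$. Uniformly in $t$:
\begin{itemize}
\item[\rm(A)] $D_n(\B,t)\geq-O(\log^2(nN))$.
\item[\rm(B)] Let $j\geq1$, $i(j)=i$ and $q=q^{(j)}$. If $\|qt\|\geq\gamma$ and $n\leq\gamma R_j/4$, then
\[
D_n(\B,t)\geq\gamma n/(2Q_j)-O(\log^2(nN)).
\]
If moreover $j=1$, then $D_n(\B,t)=(1-\fp{qt})\,n/q+O(\log^2N)$.
\item[\rm(C)] $\|n\B\|\geq X^{-3}$ whenever $X\geq\max(n,N)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q^{(j)}<q_k<q^{(j+2)}$, then $q_k\geq R_j/4$ by (a). So (b) and \eqref{eq:slow} give $a_{k+1}\ll\log(Nq_k)$. This covers all odd $k$. Only $O(\log2n)$ indices have $q_k\leq n$, so (A) follows from Lemma \ref{lem:cf}(B).

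For (B) apply Lemma \ref{lem:cf}(C), and bound $D_r$ from below by (A). If $j=1$, then $|D_r|\ll\log^2N$ by Lemma \ref{lem:cf}(A), because $a_1\leq1/\delta_2$.

For (C) let $q_k\leq X<q_{k+1}$, so that $\|n\B\|\geq|\theta_k|$. If $q_k=q^{(j)}$ for some $j$, then $|\theta_k|\geq1/R_j\geq X^{-2}$ by \eqref{eq:slow}. Otherwise $|\theta_k|\gg1/(X\log X)$.
\end{proof}

For $i\geq3$ let $\nu_i$ be the uniform probability measure on $[\delta_i,2\delta_i]$. Put $\nu=\nu_1\times\dots\times\nu_d$.

\begin{lemma}\label{lem:rho}
{\rm(A)} A cube of side $r\leq1$ has $\nu$-measure at most $C_N\,r^{\,d-1/2-O(\kappa)}$, where $C_N$ may depend on $N$.

{\rm(B)} If $1\leq U_1,U_2\leq V^2$ and $U_1U_2\leq V^3$, then
\[
\rho_2(U_2)\ll(NV)^\eps\qquad\text{or}\qquad\rho_1(U_1)\rho_2(U_2)\ll(NV)^\eps N^{6\eta}V .
\]
\end{lemma}

\begin{proof}
For $j\geq0$ write $R_j/Q_j=N^{\ell_j}$ and $Q_j^2=N^{y_j}$. By (c),
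\[
\rho_i(N^u)\ll N^{e_i(u)+\eps(1+u)},\qquad
e_i(u)=\sum_{j\geq0,\ i(j)=i}\min\big(\ell_j,(u-y_j)_+\big).
\]
The first values are
\[
\ell_0=1,\quad y_0=0;\qquad \ell_1=10\eta,\quad y_1=2-2\eta;\qquad \ell_2\leq\tfrac14,\quad y_2>2;\qquad y_3\geq\tfrac{12}5 .
\]
For $j\geq3$ we have $y_{j+2}=(1+\kappa)^2y_j$ and
\[
\ell_j=\frac{\kappa+8\eta}{2(1-8\eta)}\,y_j=\big(\tfrac14+O(\kappa)\big)(y_{j+2}-y_j).
\]
Summing over those $j$ of one parity for which $y_j<u$, we get
\begin{align*}
e_1(u)&\leq\tfrac54+\tfrac14(u-2)+O(\kappa u)&&(u\geq2),\\
e_2(u)&\leq\tfrac14(u-2)+O(\kappa u)&&(u\geq2-2\eta).
\end{align*}
Also $e_1(u)\leq1$ for $u\leq2$. This proves (A).

For (B) write $U_i=N^{u_i}$ and $V=N^z$. If $u_2\leq2-2\eta$, then $e_2(u_2)=0$ and the first alternative holds. Otherwise we show that $e=e_1(u_1)+e_2(u_2)$ is at most $z+6\eta$.

\noindent{\bf Case 1}: $z\leq\frac65$. Then $u_1\leq3z-u_2<2$ and $u_2\leq2z\leq y_3$. A minimum is at most the mean, so
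\[
e\leq1+\min(10\eta,\ 2z-2+2\eta)\leq z+6\eta .
\]

\noindent{\bf Case 2}: $z>\frac65$ and $u_1\leq2$. Then $e\leq1+\frac14(2z-2)+O(\kappa z)\leq\frac{11}{12}z+O(\kappa z)\leq z$.

\noindent{\bf Case 3}: $z>\frac65$ and $u_1>2$. Then $e\leq\frac54+\frac14(3z-4)+O(\kappa z)\leq\frac{23}{24}z+O(\kappa z)\leq z$.
\end{proof}

We can now bound the interaction. Consider the terms
\[
\frac1{\Pi(m)}\min\Big(X,\frac1{\|m\cdot\A\|}\Big),\qquad m\in\Z^d,\quad\max_i|m_i|\leq X^4 .
\]
Let $W'(X)$ be their sum over those $m$ with $m_i\neq0$ for some $i\geq3$. Let $W''(X)$ be their sum over those $m$ with $m_1m_2\neq0$ and $m_i=0$ for all $i\geq3$. Only the first two coordinate axes are left out.

\begin{lemma}\label{lem:noise}
For large $N$ there is a set $E$ of totally irrational vectors in the support of $\nu$, with $\nu(E)\geq\frac12$, such that for all $\A\in E$ and all powers of two $X\geq N$,
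\[
W'(X)\leq X^{\eta/2},\qquad W''(X)\leq X^{7\eta},\qquad
\|k\A_i\|\geq X^{-3}\quad(1\leq k\leq X,\ 1\leq i\leq d).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rho}(A), every set $\{\A\mid m\cdot\A\in\Z\}$ with $m\neq0$ is $\nu$-null. So it is enough to show that, for each $X$, the inequalities fail on a set of measure $O(X^{-\eta/5})$.

The measures $\nu_i$, $i\geq3$, have bounded densities. Hence $\int W'(X)\,d\nu\ll\log^{d+1}X$, which takes care of the first inequality. The third holds for $i\leq2$ by Lemma \ref{lem:one}(C). For $i\geq3$ it fails on a set of measure $O(X^{-2})$.

For the second inequality let $L\leq X$ and $M_1,M_2\leq X^4$ be powers of two, and put $M=M_1M_2$, $U_i=LM_i$. Write $m_i\sim M_i$ for $M_i\leq|m_i|<2M_i$, and set
\[
Y=\frac LM\,\card\{m_1\sim M_1,\ m_2\sim M_2\mid\|m_1\A_1+m_2\A_2\|\leq1/L\}.
\]
Then $W''(X)\leq2\sum Y$, a sum of $O(\log^3X)$ terms. We estimate $\int Y\,d\nu$ in two ways.

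First, for fixed $m_1,m_2,\A_1$, the condition confines $\A_2$ to $|m_2|$ arcs of length at most $2/U_2$. Therefore
\begin{equation}\label{eq:first}
\int Y\,d\nu\ll\rho_2(U_2).
\end{equation}

Secondly, let $F_H(x)=\sum_{|h|<H}(1-|h|/H)e^{2\pi ihx}$ be the Fej\'er kernel. The indicator of $\|x\|\leq1/L$ is $\ll L^{-1}F_{\lceil L/2\rceil}(x)$. Therefore
\[
\int Y\,d\nu\ll1+\frac1M\sum_{0<|h|\leq L}\ \prod_{i=1}^2\ \sum_{m_i\sim M_i}|\widehat\nu_i(hm_i)| .
\]
By the Cauchy--Schwarz inequality and the divisor bound,
\[
\sum_{0<|h|\leq L}\Big(\sum_{m_i\sim M_i}|\widehat\nu_i(hm_i)|\Big)^2
\ll X^\eps M_i\sum_{|\xi|\leq2U_i}|\widehat\nu_i(\xi)|^2 .
\]
The last sum is at most $2\iint F_{4U_i}(x-y)\,d\nu_i(x)\,d\nu_i(y)\ll\rho_i(U_i)$. A second use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:second}
\int Y\,d\nu\ll1+X^\eps\big(\rho_1(U_1)\rho_2(U_2)/M\big)^{1/2}.
\end{equation}

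Lemma \ref{lem:rho}(B) applies with $V=\max(L,M)$. By \eqref{eq:first} or \eqref{eq:second},
\[
\int Y\,d\nu\ll X^{3\eta+\eps}\max(1,L/M)^{1/2}.
\]
The function $Y$ is either zero or at least $L/M$. So, for $\lambda\geq1$,
\[
\nu\{Y>\lambda\}\leq\frac{\int Y\,d\nu}{\max(\lambda,L/M)}\ll X^{3\eta+\eps}\lambda^{-1/2}.
\]
Take $\lambda=X^{13\eta/2}$ and sum over $L,M_1,M_2$.
\end{proof}

Call $f$ \emph{admissible} if it satisfies \eqref{eq:decay} and there is a finite partition of $[0,1)$ into intervals such that $f$ is Lipschitz on every product of $d$ of these intervals. Let $f_i(x_i)$ be the integral of $f$ over all the variables other than $x_i$.

\begin{lemma}\label{lem:split}
Let $f$ be admissible, $\A\in E$ and $n\leq X$, where $X\geq N$ is a power of two. Then
\[
S_n(\A,f)=S_n(\A_1,f_1)+S_n(\A_2,f_2)+O(X^{7\eta}).
\]
If $f$ does not depend on $x_1$, the error is $O(X^{\eta/2})$.
\end{lemma}

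\begin{proof}
The function $g=f-f_1-f_2$ is admissible. Its Fourier coefficients vanish at the nonzero points of the first two axes. Let $\widetilde g$ be its convolution with $F_{X^4}$ in each variable. Summing geometric series gives $|S_n(\A,\widetilde g)|\ll W'(X)+W''(X)$. The second term is absent if $f$ does not depend on $x_1$.

Put $r=X^{-3}/3$. If no coordinate of $x$ is within $r$ of an endpoint of the partition, then $|g(x)-\widetilde g(x)|\ll r+1/(X^4r)\ll1/X$. For each $i$ the points $k\A_i$, $k\leq X$, are $3r$-separated. So this estimate applies to all but $O(1)$ of the points $k\A$, and $S_n(\A,g-\widetilde g)=O(1)$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $f$ be admissible, and suppose that
\[
f_i(x)=\mathrm{const}+\int\mathbf 1_{[0,t)}(x)\,d\sigma_i(t),\qquad i=1,2,
\]
with finite positive measures $\sigma_i$ on $(0,1)$. Let $0<\gamma<1$ and $T_j=\gamma2^{-j-2}R_j$. There is $n_0$, independent of $N$, with the following property. If $\A\in E$, $j\geq2$ and
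\begin{equation}\label{eq:hyp}
\sigma_{i(j)}\{t\mid\|q^{(j)}t\|\geq\gamma2^{-j}\}\geq\gamma,
\end{equation}
then $S_n(\A,f)\geq n^{7\eta}$ for all $n\in(T_{j-1},T_j]$ with $n\geq\max(N,n_0)$.
\end{lemma}

\begin{proof}
We have $S_n(\A_i,f_i)=\int D_n(\A_i,t)\,d\sigma_i(t)$. Use Lemma \ref{lem:one}(B) on the set in \eqref{eq:hyp}, and Lemma \ref{lem:one}(A) elsewhere and for the other coordinate. Lemma \ref{lem:split}, with $n\leq X<2n$, gives
\[
S_n(\A,f)\geq\gamma^22^{-j-1}n/Q_j-O(n^{7\eta}).
\]
Since $R_{j-1}<2^{j+1}n/\gamma$ and $Q_j=R_{j-1}^{1-8\eta}$, the first term is at least $\gamma^34^{-j-1}n^{8\eta}$. By \eqref{eq:gaps}, $2^j\ll R_{j-1}^\eps$. Hence $4^j\ll n^{\eta/2}$, with a constant depending on $\gamma$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Use the construction with (d). By Lemma \ref{lem:rho}(A) and the mass distribution principle, $\dim E\geq d-\frac12-O(\kappa)\geq s$ for small $\kappa$. Let $\A\in E$.

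For the indicator of $B$, the measure $\sigma_i$ is the mass $|B|/c_i$ at $c_i$. So \eqref{eq:hyp} holds for all $j\geq2$ with $\gamma=\min(\|c_1\|,\|c_2\|,|B|)$. For large $N$ we have $T_1\geq N\geq n_0$. Since $T_j\to\infty$, Lemma \ref{lem:gain} shows that $S_n(\A,B)\geq n^{7\eta}$ for all $n>T_1$.

If $n\A_1<c_1$, then $\fp{k\A_1}<c_1$ for all $k\leq n$, and $S_n(\A,B)>0$ by Lemma \ref{lem:start}.

There remains the range $c_1/\A_1\leq n\leq T_1$, in which $n\gg N$. Put $q=q^{(1)}$, so that $\|qc_2\|\geq\gamma/2$. Apply Lemma \ref{lem:split} to the indicator of $\T\times B'$ with $R_1\leq X<2R_1$, and then Lemma \ref{lem:one}(B) with $j=1$. For $0\leq l\leq T_1$ we obtain
\[
S_l(\A',B')=\lambda l+O(N^{2\eta/3}),\qquad
\lambda=\frac{|B'|}{c_2}\cdot\frac{1-\fp{qc_2}}{q}\gg N^{\eta-1}.
\]
The set $G=\{1\leq k\leq n\mid\fp{k\A_1}<c_1\}$ consists of $O(n/N)$ runs. By Lemma \ref{lem:one}(A), $\card G\geq c_1n-O(\log^2N)\geq c_1n/2$. Summing over the runs,
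\begin{align*}
S_n(\A,B)&=\sum_{k\in G}\big(\mathbf 1_{B'}(k\A')-|B'|\big)+|B'|\,D_n(\A_1,c_1)\\
&\geq\tfrac12c_1\lambda n-O\big(N^{2\eta/3}\,n/N\big)-O(\log^2N).
\end{align*}
The first term is $\gg N^\eta\,n/N$, so the right side is positive for large $N$. The theorem holds with $\tau=7\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}.}

Condition (C3) implies (C1) and (C2). So we need a lower bound on the Hausdorff dimension for (C3), and an upper bound on the packing dimension for (C1) and (C2).

For $\B\in\T$ let $\Delta_n(\B)$ be the supremum of $|S_n(\B,I)|$ over all arcs $I$, and put $\Delta_n(\A)=\sum_i\Delta_n(\A_i)$. Short arcs show that $\Delta_n(\B)\geq1$ for $n\geq1$. A translate of an arc is an arc, so $n\mapsto\Delta_{|n|}(\B)$ is subadditive on $\Z$. Also $\Delta_{q_k}(\B)\leq2$, since the first $q_k$ points lie one in each interval $[i/q_k,(i+1)/q_k)$.

\begin{lemma}\label{lem:cover}
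The set of $\A\in\T^d$ with $\Delta_n(\A)/\log n\to\infty$ has packing dimension at most $d-\frac12$.
\end{lemma}

\begin{proof}
The vectors with a rational coordinate form a set of packing dimension $d-1$, and we discard them. Fix $\eps>0$ and a large $K$. For a positive integer $X$ put
\[
P_X(\B)=\prod_{q_k\leq X,\ a_{k+1}>K}2\min(a_{k+1},X/q_k),\qquad P_X(\A)=\prod_{i=1}^dP_X(\A_i).
\]
We claim that every $\A$ in our set satisfies
\begin{equation}\label{eq:cover}
P_X(\A)>X^{1-\eps}\quad\text{for all large } X .
\end{equation}

For each coordinate, the greedy algorithm writes an integer in $[1,X]$ as $\sum b_kq_k$ with $0\leq b_k\leq\min(a_{k+1},X/q_k)$. Classify these integers by their digits at the places where $a_{k+1}>K$, in all $d$ expansions. There are at most $P_X(\A)$ classes. If $P_X(\A)\leq X^{1-\eps}$, some class contains two integers with difference $n\geq X^\eps-1$. For each coordinate, $n$ is a combination of $O(\log X)$ denominators $q_k$, with coefficients at most $K$ in modulus. By subadditivity, $\Delta_n(\A)\ll K\log X\ll K\eps^{-1}\log n$. This cannot happen for arbitrarily large $X$, which proves \eqref{eq:cover}.

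For a finite word $w=(a_1,\dots,a_k)$, possibly empty, let $q(w)=q_k$, and let $\pi(w)$ be the product of the numbers $2a_l$ over the letters $a_l>K$. At most $2q$ words have $q(w)=q$, so $\Sigma=\sum_wq(w)^{-2-\eps}$ is finite. Also $q(ww')\geq q(w)q(w')$. Cutting each word at its large letters, we get
\[
\sum_w\pi(w)\,q(w)^{-2-\eps}\leq\sum_{l\geq0}\Sigma^{\,l+1}\Big(\sum_{a>K}2a^{-1-\eps}\Big)^l<\infty,
\]
provided $K$ is large in terms of $\eps$.

Divide $\T$ into $X^2$ equal cells. Consider the numbers $\B$ which begin with $w$ and have $q_k\leq X<q_{k+1}$. They lie within $1/(q_kX)$ of $p_k/q_k$, so they meet $O(X/q_k)$ cells. They also satisfy $P_X(\B)\leq2\pi(w)X/q_k$. Hence
\[
\sum_{\text{cells }I}\ \sup_I P_X\ll X^2\sum_{q(w)\leq X}\pi(w)\,q(w)^{-2}\ll X^{2+\eps}.
\]
It follows that $\{P_X(\A)>X^{1-\eps}\}$ is covered by $O(X^{2d-1+(d+1)\eps})$ cubes of side $X^{-2}$. By \eqref{eq:cover}, our set lies in a countable union of sets of upper box dimension at most $d-\frac12+\frac12(d+1)\eps$. Let $\eps\to0$.
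\end{proof}

Condition (C1) asks for no growth. The next lemma shows that it forces growth nevertheless.

\begin{lemma}\label{lem:ubp}
If $d\geq2$ and $\A$ satisfies {\rm(C1)}, then $\liminf_n\Delta_n(\A)/\log^2n>0$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the Banach space of real functions $h$ on $\T^2$ for which
\[
\|h\|_{\mathcal X}=\Lip(h)+\sup_m\Pi(m)|\widehat h(m)|
\]
is finite. We regard them as functions of the first two variables. If $\lambda>\Lip(h)$, then both functions $\pm h-\lambda\sum_ix_i$ belong to $\FF$. Moreover $S_n(\A,-x_i)=\int_0^1D_n(\A_i,t)\,dt\leq\Delta_n(\A_i)$. So (C1) gives $|S_n(\A,h)|\leq\lambda\Delta_n(\A)+C(h)$ for all $n$. By the uniform boundedness principle there is $C=C(\A)$ such that
\begin{equation}\label{eq:ubp}
|S_n(\A,h)|\leq C\,\Delta_n(\A)\,\|h\|_{\mathcal X}\qquad(n\geq1,\ h\in\mathcal X).
\end{equation}

For large $n$ put $r=n^{-3/4}$, $R=n^{-2/3}$ and
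\[
\varphi(x)=\int_r^R\mathbf 1_{\{\|x\|\leq t\}}\frac{dt}t,\qquad
h(x)=\frac1n\sum_{k=1}^n\varphi(x_1-k\A_1)\,\varphi(x_2-k\A_2).
\]
Then $0\leq\varphi\leq\varphi(0)=\frac1{12}\log n$, $\int\varphi\leq2R$ and $\Lip(\varphi)=1/r$. For $m\neq0$,
\[
\widehat\varphi(m)=\frac1{\pi m}\int_r^R\frac{\sin2\pi mt}{t}\,dt=O(1/|m|).
\]
Let $Z$ be the largest number of indices $k\leq n$ for which $(k\A_1,k\A_2)$ lies in one closed square of side $2R$. The estimates above give
\[
\|h\|_{\mathcal X}\ll1+Zn^{-1/4}\log n .
\]

On the other hand $n\int h\leq4n^{-1/3}$, and
\[
\sum_{k=1}^nh(k\A)=\sum_{|v|<n}\Big(1-\frac{|v|}n\Big)\varphi(v\A_1)\,\varphi(v\A_2).
\]
All the terms are nonnegative, and the term $v=0$ is $\gg\log^2n$. Cut the fullest square into $16$ equal squares, and $[1,n]$ into two halves. By the pigeonhole principle there are at least $Z/32$ integers $v\in[0,n/2]$ with $\|v\A_1\|,\|v\A_2\|\leq R/2$. Each contributes at least $\frac12\log^22$. Thus $S_n(\A,h)\gg Z+\log^2n\gg\|h\|_{\mathcal X}\log^2n$. Now apply \eqref{eq:ubp}.
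\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The upper bound for (C1) follows from Lemmas \ref{lem:cover} and \ref{lem:ubp}. For the staircases \eqref{eq:Ar} we have
\[
\sum_{r=1}^dS_n(\A,A_r)=\sum_{i=1}^dD_n(\A_i,\tfrac12)\leq\Delta_n(\A).
\]
So Lemma \ref{lem:cover} also gives the upper bound for (C2).

For the lower bound, run the construction of Section 2 with any $c$ and with (d$'$). Again $\dim E\geq d-\frac12-O(\kappa)$. The functions in (C3) are admissible, and their marginals have the form required in Lemma \ref{lem:gain}.

If $f\in\FF$, then $d\sigma_i=-f_i'(t)\,dt$ is nonzero and has bounded density. The set $\{t\mid\|qt\|<\gamma\}$ has length at most $2\gamma$ for every $q$. So \eqref{eq:hyp} holds for all $j$ if $\gamma$ is small.

If $f$ is the indicator of a staircase, then $\sigma_i$ is nonzero and is carried by finitely many rationals in $(0,1)$. If $v$ is their common denominator, (d$'$) gives $\|q^{(j)}t\|\geq1/v$ at these points for $j\geq v$. So \eqref{eq:hyp} holds for all large $j$ if $\gamma$ is small.

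By Lemma \ref{lem:gain}, every $\A\in E$ satisfies (C3) with $\tau=7\eta$. Let $\kappa\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:translate} and \ref{thm:interval}.}

\begin{proof}[Proof of Theorem \ref{thm:translate}]
Put $B=B(c)$ and $\Sigma_n(\A,y)=\sum_{k=1}^n(\mathbf 1_B(y+k\A)-|B|)$. For $\gamma>0$ let
\[
\Omega_\gamma=\{(\A,y)\in\T^{2d}\mid\Sigma_n(\A,y)\geq\gamma\ \text{ for all } n\geq1\}.
\]
We first show that $\Omega_\gamma$ has upper box dimension at most $2d-\frac12$.

Let $L\geq2$ be an integer, and let $Z$ be the open $L^{-2}$-neighborhood of $\Omega_\gamma$ in the maximum norm. Fix $(\A,y)$, and call $k$ \emph{close} if $y+k\A$ is within $2/L$ of the boundary of $B$. Let $n_1<\dots<n_r$ be the times $n\in[1,L]$ at which $(\A,y+n\A)\in Z$. From time $n_l$ until time $L$, the orbit stays within $2/L$ of an orbit coming from $\Omega_\gamma$. Hence $\Sigma_{n_{l+1}}-\Sigma_{n_l}$ is at least $\gamma$ minus the number of close $k\in(n_l,n_{l+1}]$. Adding, we get
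\begin{equation}\label{eq:records}
\gamma(r-1)\leq2\max_{n\leq L}|\Sigma_n|+\card\{k\leq L\mid k\text{ is close}\}.
\end{equation}
The Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} gives
\[
\max_{n\leq L}|\Sigma_n|\ll1+\sum_{0<\max|m_i|\leq L}\frac1{\Pi(m)}\min\Big(L,\frac1{\|m\cdot\A\|}\Big),
\]
and the integral of the right side is $O(\log^{d+1}L)$. The last term of \eqref{eq:records} has integral $O(1)$, and $r$ has integral $L|Z|$. So $|Z|\ll\gamma^{-1}L^{-1}\log^{d+1}L$, as required.

Suppose that $S_n(\A,B+x)\to+\infty$, and let $n\geq0$ be the last time at which this sequence attains its minimum. Then $(\A,n\A-x)\in\Omega_{1/l}$ for some integer $l$. The maps $(\A,x)\mapsto(\A,n\A-x)$ are bi-Lipschitz. So the pairs $(\A,x)$ in question lie in countably many sets of upper box dimension at most $2d-\frac12$.

The $2^{-j}$-neighborhood of such a set has measure $O(2^{-j(1/2-\eps)})$. By Fubini's theorem and the Borel--Cantelli lemma, for almost every $x$ its slice at $x$ has measure at most $2^{-j(1/2-2\eps)}$ for all large $j$. Hence almost every slice of the set has upper box dimension at most $d-\frac12$.
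\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $J=[a,b]$ and $\ell=b-a$. We may assume that $\ell>0$ and, by the symmetry $x\mapsto-x$, that $a+b\leq1$. Put $Q=[1/\ell]$.

\noindent{\bf Case 1}: $J$ contains a fraction $x=p/q$ with $q\leq Q$. Then $kx\in J$ whenever $k\equiv1\pmod q$. This gives at least $n/q\geq\ell n$ visits up to time $n$, so $x\in\HH[J]$.

\noindent{\bf Case 2}: $J$ lies strictly between two consecutive Farey fractions of order $Q$. Their denominators satisfy $qq'<1/\ell<Q+1\leq q+q'$, so one of them is $1$. As $a<\frac12$, it follows that $J\subset(0,1/Q)$. Hence $b<1/Q\leq2/(Q+1)<2\ell$, that is, $b>2a$.

Let $1\leq q\leq1/a$ be an integer. In each period of the sequence $(k/q)_{k\geq1}$, the first $[qb]$ terms lie in $J$. So $1/q\in\HH[J]$ as soon as $[qb]\geq q\ell$, that is, as soon as $\fp{qb}\leq qa$. Suppose that this fails for $q=m=[1/a]$, which is at least $3$. Then $\fp{mb}>ma>1-a\geq b$. Therefore
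\[
\fp{(m-1)b}=\fp{mb}-b<1-2a<(m-1)a,
\]
and the condition holds for $q=m-1$.
\end{proof}

\section{Motivation: One-sided discrepancy.}

For irrational $\B$, the theorem of Hecke, Ostrowski and Kesten \cite{kesten} says that $D_n(\B,t)$ is bounded exactly when $t\in\Z\B+\Z$. S\'os discovered that an unbounded discrepancy may still be bounded on one side, and Dupain and S\'os \cite{DS} gave criteria for this. The heavy sets of \cite{BR} are the case in which the lower bound is zero. For rational $t$, Ying and Zheng \cite{YZ} characterized the numbers $\B$ with one-sided bounded discrepancy, and showed that they form a set of dimension strictly between $0$ and $1$.

In higher dimensions the two-sided problem was studied by Liardet \cite{liardet} and by Grepstad and Lev \cite{GL}. On the one-sided problem, the lemma of Peres \cite{peres} provides a heavy starting point for each rotation and each closed target. Peres and Ralston \cite{PR} bounded the dimension of the set of strictly heavy starting points, and our proof of Theorem \ref{thm:translate} counts record times in the same spirit. These results fix the rotation and move the starting point, so they give no information on the orbit of the origin. Finite point sets with nonnegative discrepancy on anchored boxes are used in \cite{GKOP} to obtain guaranteed upper bounds for integrals. In that language, Theorem \ref{thm:exact} gives the dimension of the set of Kronecker sequences which eventually overestimate the integral of every $f\in\FF$.

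The idea of letting two coordinates have their large partial quotients in turn is not ours. Yoccoz \cite[Appendice 1]{yoccoz} used it to show that the Denjoy--Koksma inequality fails on $\T^2$; see also the transient walks of Chevallier and Conze \cite{CC}. Cheung \cite{cheung} proved that divergent trajectories in a product of $d\geq2$ copies of $\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$ form a set of codimension $\frac12$. This is the origin of the number $d-\frac12$, and the covering in Lemma \ref{lem:cover} is a variant of the upper bounds in \cite{cheung} and \cite{AGMS}.

Those dimension results concern the coordinates one at a time. The discrepancy of a box also involves every mixed frequency $m\cdot\A$. Here the mixed frequencies are controlled on a set of codimension close to $\frac12$ by sharing the loss of dimension equally between two coordinates (Lemmas \ref{lem:rho} and \ref{lem:noise}). In the opposite direction, they turn a mere lower bound on the sums into a condition on continued fractions (Lemma \ref{lem:ubp}).

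Two questions remain open. For a single box $B(c)$ we have only the lower bound $\dim\HH[B(c)]\geq d-\frac12$; we have not proved equality, or even that the dimension is smaller than $d$. We also do not know whether the bound in Theorem \ref{thm:translate} is attained.

\end{document}
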